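# Structure formation at a single redshift determines $f(R)$-gravity and its generalized second law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth of matter density perturbations and the generalized second law (GSL) of thermodynamics in a flat FRW universe with pressureless matter and radiation, for an arbitrary analytic $f(R)$ with $f_R>0$ and $f_{RR}>0$. Within the standard subhorizon growth equation, we prove that the growth factor at one redshift, on any band of wavenumbers, determines $f(R)$ up to a constant factor. It also determines the past and future expansion history, and hence all epochs at which the GSL holds or fails. The only other input is the ratio of radiation to matter. The proof gives an explicit reconstruction and excludes only an explicit discrete set of observation times. For the Starobinsky, Hu-Sawicki, Exponential, Tsujikawa and AB families, fifteen generic wavenumbers suffice.

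## I. Introduction

Supernovae and many later observations show that the cosmic expansion is accelerating [1]. The cause may be dark energy or a change in the law of gravity. A simple example of the second kind is $f(R)$-gravity [2], which has several viable models [3–7]. Their expansion histories can be very close to $\Lambda$CDM. Their effective gravitational constant, however, depends on scale [8], so structure formation is a natural test.

Gravity also has a thermodynamic side. The GSL requires that the combined entropy of the apparent horizon and the matter inside it never decrease, and its form in $f(R)$-gravity was obtained in [9]. Asadzadeh, Khaledian and Karami [10] examined growth and the GSL numerically in five models. They found that the GSL holds until today but fails in parts of the future, in a way that depends on the parameters. They also found that, on large scales, all five growth factors resemble that of $\Lambda$CDM and fit the data. This leaves open whether growth can single out a model, and whether it can decide the future of the GSL.

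In [11], the growth equation was solved in the matter era for power-law corrections to general relativity. Forecasts for scale-dependent growth in parametrized models were made in [12–14], and strong covariances among the parameters were reported in [13]. The nonparametric reconstructions known to us all start from functions of redshift. In [15], a given expansion history was shown to admit a family of Lagrangians. In [16], scalar-tensor gravity was recovered from the distance and growth histories. In [17], it was recovered from the histories of the scalar mass and coupling.

Here we show that one redshift is enough, with no parametrization and with the expansion history unknown. Continued to negative $k^2$, the growth factor has a logarithmic branch point at the Compton scale of the observation time. Its behavior around this point encodes the whole theory.

The result is in the spirit of the Borg–Marchenko uniqueness theorem. The closest mathematical work we know is [18], on the recovery of Hain–Lüst operators from their Titchmarsh–Weyl coefficients. The idea of relating a system with a moving pole to its jump across a cut appears in the theory of non-isospectral canonical systems [19]. Our proof uses no result from these works.

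Sections II–IV collect the background equations, the growth equation and the GSL. In Sec. V we express the cosmological evolution through two functions of time. Section VI describes the models covered. In Sec. VII we recover the two functions from the growth factor, and Sec. VIII gives our conclusions.

## II. $f(R)$-gravity framework

We take the Jordan-frame action

$$S=\int\sqrt{-g}\,d^4x\left[\frac{f(R)}{16\pi G}+L_{\rm matter}\right],$$

and write $F=df/dR$ and $F_R=dF/dR$. For a flat FRW metric, $R=6(\dot H+2H^2)$, and the field equations are [2]

$$f=RF-6FH^2-6H\dot F+16\pi G\rho,\tag{1}$$

$$\ddot F-H\dot F+2\dot HF=-8\pi G(\rho+p).\tag{2}$$

Here $\rho=\rho_{\rm m}+\rho_{\rm rad}$ and $p=\rho_{\rm rad}/3$, with $0<\rho_{\rm m}\propto a^{-3}$ and $\rho_{\rm rad}\propto a^{-4}$. Together they give the trace equation

$$3(\ddot F+3H\dot F)=8\pi G\rho_{\rm m}+RF-2f.\tag{3}$$

By an *analytic cosmology* we mean a function $f$, real-analytic on an open interval, together with a solution along which $H>0$, $F>0$ and $F_R>0$. Equation (1) and the definitions of $H$ and $R$ form an analytic first-order system for $(a,H,R)$. The solution is therefore analytic in $t$. By Eq. (3), $R$ is not constant on any time interval.

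A star denotes the time of observation. We set $a_*=1$, so $k$ below is the physical wavenumber at that time, and we define $\chi=(\rho_{\rm rad}/\rho_{\rm m})_*$.

## III. Growth rate of matter density perturbations

As in [10], we use the subhorizon equation [3,8]

$$\ddot\delta_{\rm m}+2H\dot\delta_{\rm m}-4\pi G_{\rm eff}\,\rho_{\rm m}\delta_{\rm m}=0,\qquad
G_{\rm eff}=\frac GF\left[1+\frac{k^2}{3(k^2+\lambda)}\right],\tag{4}$$

where

$$\lambda=\frac{a^2F}{3F_R}$$

is the square of the comoving Compton wavenumber. The evolution starts at a time $t_i<t_*$ with a nonnegative growth rate that does not depend on $k$. This includes the choice $d\ln\delta_{\rm m}/d\ln a=1$ made in [10]. Neither $t_i$ nor the initial rate is assumed known.

The observable is the growth factor

$$f_g(k)=\left.\frac{d\ln\delta_{\rm m}}{d\ln a}\right|_{t_*}.$$

It does not depend on the primordial spectrum.

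## IV. Generalized second law of thermodynamics

The apparent horizon has entropy $\pi F/(GH^2)$ and Hawking temperature $T_A$. Adding the entropy of the enclosed matter, obtained from the Gibbs equation at the same temperature, gives [9,10]

$$T_A\dot S_{\rm tot}=\frac{2\dot H^2F-H\dot H\dot F+2(\dot H+H^2)\ddot F}{4GH^4}.\tag{5}$$

Following these references, we say that the GSL holds when this expression is nonnegative.

The rescaling $(f,\rho)\to(Cf,C\rho)$, with a constant $C>0$, leaves Eqs. (1)–(4) unchanged and multiplies Eq. (5) by $C$. No measurement of growth can fix $C$, and the validity of the GSL does not depend on it.

## V. Cosmological evolution

Introduce the time $\tau$ by $d\tau=H_*\,dt/a^2$, with $\tau=0$ at $t_*$. A prime denotes $d/d\tau$. With $s=k^2$ and $u\propto\delta_{\rm m}$, Eq. (4) becomes

$$u''=Qu,\qquad Q=w\left[1+\frac{s}{3(s+\lambda)}\right],\qquad w=\frac{4\pi G\rho_{\rm m}a^4}{FH_*^2},\tag{6}$$

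with $u(\tau_i)=1$ and $u'(\tau_i)=\sigma\ge0$. The functions $w$ and $\lambda$ are positive and analytic. We write

$$r(\tau,s)=u'/u,\qquad r(s)=r(0,s),$$

so that $f_g(k)=r(k^2)$.

An elementary estimate explains why the models of [10] are hard to separate. For $s\ge0$ the solution $u$ is positive and increasing. Let $u_0$ be the solution at $s=0$. Integrating the derivative of $u'u_0-uu_0'$ gives

$$r(s)-r(0)=\int_{\tau_i}^0\frac{ws}{3(s+\lambda)}\,\frac{u(\tau)u_0(\tau)}{u(0)u_0(0)}\,d\tau .$$

Since $u(\tau)\le u(0)$ and $\int wu_0\,d\tau\le u_0'(0)$, every model obeys, for $k>0$,

$$0<\frac{f_g(k)}{f_g(0)}-1\le\frac{k^2}{3(k^2+\min\lambda)}.\tag{7}$$

The scale dependence on large scales is thus small. We shall see that it nevertheless identifies the model. The first step is to recover the cosmology from $w$ and $\lambda$.

**Proposition 1.** *The number $\chi$ and the functions $w$ and $\lambda$ near $\tau=0$ determine $a(t)$, $\rho/F_*$ and the function $f/F_*$.*

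*Proof.* Put $N=\ln a$, $\phi=\ln F$, $\omega=w'/w$ and $E=H_*^2e^{-4N}$. Then

$$H^2=EN'^2,\qquad \dot H=E(N''-2N'^2),\qquad R=6EN'',$$

$$H\dot F=EFN'\phi',\qquad \ddot F=EF(\phi''+\phi'^2-2N'\phi').$$

The definition of $w$ gives

$$\frac F{F_*}=\frac{w(0)}{w}\,e^N,\qquad 8\pi G\rho_{\rm m}=2EFw.\tag{8}$$

Hence $\phi'=N'-\omega$, and $8\pi G(\rho+p)=EF\,\Pi$ with $\Pi=2w(1+\frac43\chi e^{-N})$. Equation (2) now reads

$$3N''=6N'^2-\omega N'-\omega^2+\omega'-\Pi,\qquad N(0)=0,\quad N'(0)=1.\tag{9}$$

This regular initial value problem determines $N(\tau)$. Equation (8) then determines $F/F_*$.

The definition of $\lambda$ is equivalent to

$$\lambda\phi'=2H_*^2e^{2N}\left(e^{-4N}N''\right)'.\tag{10}$$

The right-hand side is not identically zero, because $R$ is not constant. Thus Eq. (10) fixes $H_*$, and with it $t(\tau)$, $R(\tau)$ and $\rho/F_*$.

Finally, Eq. (1) gives $f/F_*$ along the solution, and therefore on an interval of $R$. Analyticity extends $f/F_*$ and $a(t)$ uniquely to their domains. ∎

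In the same variables, eliminating $\ddot F$ from Eq. (5) by Eq. (2) gives

$$\frac{4G\,T_A\dot S_{\rm tot}}{F}=\frac{N''(5N'^2-\omega N'-2N'')+2(N'^2-N'')\,\Pi}{N'^4}.\tag{11}$$

The validity of the GSL can therefore be read from $w$ and $\chi$ through Eqs. (9) and (11).

## VI. Viable $f(R)$-gravity models

Our result applies to every analytic cosmology. In particular, it covers the five families of [10]:

| Model | $f(R)$ |
|---|---|
| Starobinsky [3] | $R+\alpha R_s[(1+R^2/R_s^2)^{-n}-1]$ |
| Hu-Sawicki [4] | $R-\alpha R_s\,R^n/(R^n+R_s^n)$ |
| Exponential [5] | $R-\alpha R_s(1-e^{-R/R_s})$ |
| Tsujikawa [6] | $R-\alpha R_s\tanh(R/R_s)$ |
| AB [7] | $\frac R2+\frac{R_s}2\ln[\cosh(R/R_s-b)/\cosh b]$ |

We have absorbed redundant constants. Each function is analytic for $R>0$, has at most three parameters, and satisfies $F\to1$ as $R\to\infty$.

We do not assume that $\lambda$ is monotone. This matters, because $\lambda$ falls during the matter era but grows like $a^2$ near a de Sitter state.

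Call $\ell$ a *regular level* on an interval $[\tau_i,\tau]$ if $\ell\ne\lambda(\tau_i)$ and $\lambda'\ne0$ at every point of the interval where $\lambda=\ell$. Call the observation time *regular* if $\lambda'(\tau_i)\neq0$ and $\lambda_*$ is a regular level on $[\tau_i,0]$.

On a compact interval, a nonconstant analytic function has finitely many stationary values and takes each value finitely often. Once $\lambda'(\tau_i)\ne0$, all but finitely many observation times in any compact interval are therefore regular. The exceptional times are those at which $\lambda$ equals its initial value or one of its stationary values up to that time.

## VII. Analytical results

**Theorem.** *Let two analytic cosmologies with the same $\chi$ be observed at regular times. Suppose their growth factors $f_g(k)$ agree on a set of wavenumbers with a finite accumulation point. Then, with time measured from the observation, there is a constant $C>0$ such that*

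$$\tilde f=Cf,\qquad\tilde\rho=C\rho,\qquad\tilde a(t)=a(t),$$

*wherever both sides are defined. In particular, the GSL holds at exactly the same past and future times in the two cosmologies.*

We first continue $r$ to complex $s$ and show that it has a branch point at $s=-\lambda_*$. We then locate this point from the data and extract $w$ and $\lambda$ from it.

### A. Continuation in the wavenumber

For ${\rm Im}\,s>0$, define $J(\tau,s)={\rm Im}(u'\bar u)$. Equation (6) gives

$$J(\tau_i,s)=0,\qquad J'=\frac{w\lambda\,{\rm Im}\,s}{3|s+\lambda|^2}\,|u|^2.\tag{12}$$

Thus $J$ is increasing in $\tau$. For $\tau>\tau_i$ it follows that $u\ne0$ and

$${\rm Im}\,r(\tau,s)=J/|u|^2>0.\tag{13}$$

For real $s\geq0$ we have $u\ge1$. So $r(s)$ is holomorphic on a connected open set containing the upper half-plane and $[0,\infty)$. By the identity theorem, the data determine it there.

**Lemma 1.** *If $\ell\neq\lambda(\tau)$ is a regular level on $[\tau_i,\tau]$, then $u(\tau,s)$ and $u'(\tau,s)$ continue holomorphically from ${\rm Im}\,s>0$ to a disc around $-\ell$.*

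*Proof.* We use the contour rule familiar from critical layers in fluids [20]. The equation $\lambda=\ell$ has finitely many roots in the interval, all simple and interior. Bypass each by a small semicircle on the side where ${\rm Im}\,\lambda>0$.

Along the new path $\lambda\ne\ell$, so the solution is holomorphic for $s$ near $-\ell$. When ${\rm Im}\,s>0$, the function $s+\lambda$ has no zero in the half-discs. The deformation therefore leaves the solution unchanged for these $s$. ∎

### B. The branch point

Since $\lambda'(0)\ne0$, we can use $\lambda$ as a coordinate near $\tau=0$. Put

$$A(\lambda)=\frac{d\tau}{d\lambda},\qquad B(\lambda)=wA,\qquad y=s+\lambda.$$

Let $\psi$ be the solution of Eq. (6) with $\psi=0$ and $\psi'=1$ at $y=0$. Writing $\psi=yW$ and $\psi'=V$, we construct it from

$$W(\lambda,s)=\int_0^1(AV)(-s+\theta y,\,s)\,d\theta,$$

$$V(\lambda,s)=1+\int_{-s}^{\lambda}B(\xi)\left(\xi+\tfrac43s\right)W(\xi,s)\,d\xi.\tag{14}$$

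When $\lambda$ and $-s$ lie in a small disc around $\lambda_*$, iteration of this system is a contraction. Its unique solution is holomorphic in both variables and real for real arguments. We shrink the disc so that $W$ and $V$ have no zeros.

Set $\nu(s)=sB(-s)/3$, which is nonzero at $s=-\lambda_*$. With $A$ and $A_\lambda=dA/d\lambda$ evaluated at $-s$, Eq. (14) gives

$$V=1+\nu Ay+O(y^2),\qquad W=A+\tfrac12(A_\lambda+\nu A^2)y+O(y^2).$$

Consequently,

$$\frac{A(\lambda)}{\psi^2}=\frac1{A(-s)y^2}-\frac{\nu(s)}{y}+\text{a holomorphic function of }(\lambda,s).\tag{15}$$

The Wronskian $c(s)=u\psi'-u'\psi$ does not depend on $\tau$. Evaluate it at a fixed small $\tau_1<0$. By Lemma 1, it continues holomorphically to a disc around $-\lambda_*$. Define also

$$m(s)=\left.\frac{\psi'}{\psi}\right|_{\tau=0}=\frac{\lambda'(0)}{s+\lambda_*}+O(1).$$

**Lemma 2.** *If $c\not\equiv0$, there is a function $h$, meromorphic near $-\lambda_*$, such that*

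$$\frac1{m(s)-r(s)}=\psi(0,s)^2\left[\nu(s)\log(s+\lambda_*)+h(s)\right].\tag{16}$$

*Moreover, $|r(-\lambda_*+i\eta)|\to\infty$ as $\eta\downarrow0$.*

*Proof.* We have $\partial_\lambda[u/(c\psi)]=-A/\psi^2$. Integrate from $\tau_1$ to $0$ using Eq. (15). The contribution at $\tau_1$ is meromorphic near $-\lambda_*$, by Lemma 1. At $\tau=0$ we have $u/(c\psi)=1/[\psi^2(m-r)]$. This proves Eq. (16).

Subtracting $1/m$ from both sides and dividing by $\psi^2$ gives, at $\tau=0$,

$$\frac{r}{\psi'^2(1-r/m)}=\nu\log(s+\lambda_*)+h-\frac1{\psi\psi'}.$$

A meromorphic function cannot cancel a logarithm, so the right-hand side diverges as $\eta\downarrow0$. The left-hand side stays bounded along any sequence on which $r$ is bounded, because $\psi'\to1$ and $m\to\infty$. Hence $|r|\to\infty$. ∎

We must still rule out $c\equiv0$, in which case the logarithm would be absent.

**Lemma 3.** *At a regular observation time, $c\not\equiv0$.*

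*Proof.* Suppose $c\equiv0$, so that $r=m$. By Eq. (13), the residue $\lambda'(0)$ of $m$ must be negative. This proves the lemma at every regular observation time at which $\lambda$ is increasing.

Now let $\lambda'(0)<0$. Let $(\tau_c,0]$ be the largest subinterval of $(\tau_i,0]$ on which $\lambda'<0$, and put $\lambda_c=\lambda(\tau_c)$. Each $\ell\in[\lambda_*,\lambda_c)$ is attained at one point $\tau_\ell$ of this interval.

Construct $\psi$ near $\tau_\ell$ as in Eq. (14), and continue it back to $\tau_c$ along the real axis. The local constructions agree by uniqueness. Thus $\psi(\tau_c,s)$ and $\psi'(\tau_c,s)$ are holomorphic near the segment $(-\lambda_c,-\lambda_*]$ and real on it. By the identity theorem, the Wronskian vanishes above the whole segment. Therefore

$$r(\tau_c,s)=\frac{\psi'(\tau_c,s)}{\psi(\tau_c,s)}\tag{17}$$

continues meromorphically across the segment, with real values. There are three cases.

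(a) *$\tau_c=\tau_i$.* The left-hand side of Eq. (17) is the constant $\sigma$. Since $\lambda'(\tau_i)\ne0$, construction (14) also applies at $\tau_i$. It shows that the right-hand side has a pole at $s=-\lambda_c$, a contradiction.

(b) *$\tau_c>\tau_i$ and $\lambda''(\tau_c)\ne0$.* Then $\tau_c$ is a local maximum of $\lambda$. Choose $\tau_2$ slightly before $\tau_c$, so that $\lambda'(\tau_2)>0$ and $\ell_2=\lambda(\tau_2)\in(\lambda_*,\lambda_c)$ is a regular level on $[\tau_i,\tau_c]$. By the case already proved and Lemma 2, applied at $\tau_2$, the function $r(\tau_2,s)$ is not single-valued around $-\ell_2$.

For real $\ell\ne\ell_2$ near $\ell_2$, Lemma 1 applies at both $\tau_2$ and $\tau_c$. Equations (12) and (17) give the boundary values

$$0\le J(\tau_2,-\ell)\le J(\tau_c,-\ell)=0.$$

So $r(\tau_2,s)$ is real on both sides of $-\ell_2$. By Schwarz reflection it is single-valued around that point, a contradiction.

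(c) *$\tau_c>\tau_i$ and $\lambda''(\tau_c)=0$.* Then $\lambda_c-\lambda$ has a zero of order $\kappa\ge3$ at $\tau_c$. Put $\zeta=\lambda_c-\ell$ and $s=-\ell$. For small $\zeta$, the interval $[\tau_c,\tau_\ell)$ has length comparable to $\zeta^{1/\kappa}$. On it $0<\lambda-\ell\le\zeta$, so $Q\le-C_1/\zeta$ for a constant $C_1>0$. By Sturm comparison, the number of zeros of $\psi$ there is at least of order $\zeta^{1/\kappa-1/2}$, which tends to infinity.

Write $(\psi,\psi')=\varrho(\sin\vartheta,\cos\vartheta)$, with $\varrho>0$ and $\vartheta=0$ at $\tau_\ell$. The angle crosses multiples of $\pi$ only upward as $\tau$ increases. Hence the continuous function $\ell\mapsto\vartheta(\tau_c,\ell)$ tends to $-\infty$ as $\ell\uparrow\lambda_c$.

On the other hand, Eqs. (13) and (17) imply that $r(\tau_c,s)$ increases with real $s$ between its poles. Since $\cot\vartheta(\tau_c,\ell)=r(\tau_c,-\ell)$, the angle increases with $\ell$. This is again a contradiction. ∎

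### C. Locating the Compton scale

The function $r$ has other singularities, produced by earlier epochs. The next lemma distinguishes $-\lambda_*$ from all of them.

**Lemma 4.** *For every $\ell>\lambda_*$, the function $r(-\ell+i\eta)$ stays bounded as $\eta\downarrow0$.*

*Proof.* If $\lambda<\ell$ on all of $[\tau_i,0]$, then $Q>0$ at $s=-\ell$. Hence $u\ge1$, and $r$ is holomorphic there.

Otherwise let $\tau_3<0$ be the last time at which $\lambda=\ell$. On $[\tau_3,0]$ we have ${\rm Re}\,Q>0$. Thus $|u|^2$ is convex there, since

$$(|u|^2)''=2|u'|^2+2\,{\rm Re}\,Q\,|u|^2 .$$

Suppose $|r|\to\infty$ along a sequence $\eta\downarrow0$. Rescale $u$ so that $u'(0)=-1$. Then $u(0)\to0$ and $J(0,s)\to0$.

On $[\tau_3/2,0]$, the function $u$ converges in $C^1$ to the real solution with $u(0)=0$ and $u'(0)=-1$. At $\tau_3/2$ that solution is positive and decreasing. By convexity, $|u|^2$ is bounded below on $[\tau_3,\tau_3/2]$ by a positive constant independent of small $\eta$.

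Choose $L$ with $|\lambda-\ell|\le L(\tau-\tau_3)$ on this interval. Equation (12) gives, for some $C_2>0$,

$$J(0,s)\ge C_2\int_0^{|\tau_3|/2}\frac{\eta\,dx}{L^2x^2+\eta^2}\longrightarrow\frac{\pi C_2}{2L}>0 .$$

This contradicts $J(0,s)\to0$. ∎

Lemmas 2–4 express the Compton scale in terms of the data alone:

$$\lambda_*=\max\left\{\ell>0:\ \limsup_{\eta\downarrow0}|r(-\ell+i\eta)|=\infty\right\}.\tag{18}$$

### D. Reconstruction and proof of the theorem

Let $r_j$ be the continuation of $r$ after $j$ counterclockwise turns around $-\lambda_*$. By Eq. (16), the values $1/(m-r_j)$ form an arithmetic progression with difference $2\pi i\,\nu\psi(0,s)^2\not\equiv0$. The data therefore determine the two functions

$$m=\lim_{j\to\infty}r_j,\qquad K\equiv\nu\,\psi(0,s)^2=\frac1{2\pi i}\left[\frac1{m-r_1}-\frac1{m-r_0}\right].\tag{19}$$

The initial conditions and the earlier crossings of the level $\lambda_*$ enter only through $h$, which has dropped out.

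Put $x=\lambda-\lambda_*$ and $\epsilon=s+\lambda_*$, and expand $A=\sum A_jx^j$ and $B=\sum B_jx^j$. Sort the Taylor series of $V$ and $W$ by total degree in $(x,\epsilon)$. Equation (14) has two consequences:

- The degree-$j$ part of $V$ uses only the parts of $B$ and $W$ of degree less than $j$.
- The degree-$j$ part of $W$ uses only the parts of $A$ and $V$ of degree at most $j$.

By induction, the degree-$j$ part of $V$ involves only $A_l$ and $B_l$ with $l<j$. The same holds for $W$, apart from the term $A_j\int_0^1[-\epsilon+\theta(x+\epsilon)]^jd\theta$. At $x=0$ we obtain

$$\frac1{\epsilon m}=\frac WV=\sum_{j\ge0}\left[\frac{(-1)^j}{j+1}A_j+\mathcal P_j\right]\epsilon^j,\tag{20}$$

$$\frac{3Km^2}{s}=B(-s)V^2=\sum_{j\ge0}\left[(-1)^jB_j+\mathcal Q_j\right]\epsilon^j.\tag{21}$$

Here $\mathcal P_j$ and $\mathcal Q_j$ are universal polynomials in $\lambda_*$ and the $A_l,B_l$ with $l<j$. The first ones are

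$$\mathcal P_0=\mathcal Q_0=0,\qquad\mathcal P_1=\tfrac16\lambda_*A_0^2B_0,\qquad\mathcal Q_1=-\tfrac23\lambda_*A_0B_0^2.$$

The system (20)–(21) is triangular, so it determines every $A_j$ and $B_j$. Its lowest order already gives two physical quantities at the time of observation:

$$\frac{d\lambda}{d\ln a}=\frac1{A_0},\qquad\frac{8\pi G\rho_{\rm m}}{3FH^2}=\frac{2B_0}{3A_0}.$$

Since $A$ and $B$ are analytic, their Taylor coefficients determine them. We then recover $\lambda(\tau)$ and $w(\tau)$ from $\tau=\int_{\lambda_*}^\lambda A\,d\lambda$ and $w=B/A$.

Two cosmologies with the same data thus have the same $w$ and $\lambda$ near $\tau=0$. Proposition 1 proves the theorem with $C=\tilde F_*/F_*$, and the statement about the GSL follows from Eq. (5). ∎

For the models of Sec. VI, the limit $F\to1$ forces $C=1$. Two different Lagrangians from these families therefore never give the same growth factor on a band of wavenumbers at regular observation times, whatever their parameters and background solutions.

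### E. Finitely many wavenumbers

Consider a class of regularly observed analytic cosmologies with a common $\chi$. Suppose it is parametrized by finitely many open sets of dimension at most $d$, with $f_g(k;\theta)$ analytic in $k$ and in the parameters $\theta$. Call two members *equivalent* if they are related as in the theorem.

**Corollary.** *Fix any band of wavenumbers. For almost every choice of $k_1,\dots,k_{2d+1}$ in it, members with the same values $f_g(k_j)$ are equivalent.*

*Moreover, let $O(\theta)$ be an analytic function that agrees on equivalent members. For such a choice, on each compact box of parameters there are $C_3,\gamma>0$ with*

$$|O(\theta)-O(\tilde\theta)|\le C_3\max_j|f_g(k_j;\theta)-f_g(k_j;\tilde\theta)|^{\gamma}.\tag{22}$$

*Proof.* The count $2d+1$ is Sontag's [21], and the argument is short in our setting. For an inequivalent pair, the theorem shows that $\Delta(k)=f_g(k;\theta)-f_g(k;\tilde\theta)$ has only zeros of finite order. A zero of order $l$ is a simple zero of $\partial_k^{l-1}\Delta$. By the implicit function theorem, it lies on the graph of a local smooth function of $(\theta,\tilde\theta)$.

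The tuples that fail to separate some inequivalent pair thus lie in countably many smooth images of open sets of dimension at most $2d$. These have measure zero in $\mathbb R^{2d+1}$.

For the second claim we use the Łojasiewicz inequality [22]. It states that if $g_1$ and $g_2$ are analytic near a compact box, and $g_2$ vanishes at every zero of $g_1$ in the box, then $|g_2|$ is bounded there by a constant times a positive power of $|g_1|$. Apply it with $g_1=\sum_j\Delta(k_j)^2$ and $g_2=O(\theta)-O(\tilde\theta)$. ∎

For the five families, take unit initial growth rate as in [10]. The parameters are at most three constants in $f$, the values $H_*$, $R_*$ and $\rho_{{\rm m}*}$, and the initial scale factor. Regularity is an open condition, and solutions of analytic equations depend analytically on parameters. Hence $d=7$, and fifteen generic wavenumbers suffice.

In Eq. (22) one may take $O=T_A\dot S_{\rm tot}/F$ at any past or future value of $a$ reached by all members considered.

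## VIII. Conclusions

We have solved the inverse problem for the subhorizon growth of structure in analytic $f(R)$-gravity. Our findings are as follows.

(i) The near degeneracy of the models on large scales, found numerically in [10], is never exact at regular observation times. Given $\chi$, the growth factor at one such time, on any band of wavenumbers, determines $f(R)$ up to its unobservable normalization.

(ii) The same data determine the expansion history, including the Hubble parameter at the time of observation. The reconstruction consists of Eqs. (18)–(21), followed by Eqs. (8)–(10) and (1).

(iii) Growth and the GSL, which were computed separately in [10], are linked. The growth factor at one epoch fixes every past and future interval on which the GSL is violated.

(iv) For the Starobinsky, Hu-Sawicki, Exponential, Tsujikawa and AB families, fifteen generic wavenumbers identify the model and its background. The identification is Hölder stable on compact boxes of parameters.

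(v) These statements concern Eq. (4) and analytic Lagrangians. We have not treated corrections to the subhorizon approximation. Analytic continuation amplifies errors, Eq. (7) shows that the signal on large scales is small, and we have not estimated the constants in Eq. (22). The precision a survey would need remains an open question.
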